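\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Le}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Sg}{\mathbb S}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\sa}{\langle}
\newcommand{\da}{\rangle}
\newcommand{\wk}{\rightharpoonup}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Soliton resolution with memory]{Soliton resolution for the radial cubic fully fractional Schr\"odinger equation in three dimensions}
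\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove soliton resolution for radial solutions of the focusing cubic equation with memory $(\p_t-i\Delta_x)^su=e^{i\pi s/2}|u|^2u$ in $\R^3$, throughout the energy subcritical range $\frac34<s<1$. Every global radial solution of finite energy that stays bounded in $L^4$ converges strongly in $H^s$, as $t\to\infty$, either to zero or to the set of standing waves of one fixed frequency. There is no smallness, spectral or genericity hypothesis. The main step is a rigidity theorem: a bounded radial solution that emits no radiation in either time direction is a standing wave. We show that such a solution is analytic under dilations, deduce that it has no negative time frequencies, and continue it meromorphically in time. Poles are then excluded because the order $2s$ of the equation is not an integer.
\end{abstract}

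\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Let $\Le=\p_t-i\Delta_x$. Its powers $\Le^s$, $0<s<1$, are nonlocal in space and time, and an evolution equation built on them takes the entire past as its datum. Garofalo and Staffilani \cite{GS3} have shown how to pose and solve such problems. For $\Le^su=\mu|u|^{p-1}u$ they prove local well-posedness up to the mass critical power, global existence for small critical histories, and convergence to the classical nonlinear Schr\"odinger equation as $s\uparrow1$. Their work leaves open how large solutions behave for large times. We answer this question for bounded radial solutions of the focusing cubic problem
\begin{equation}\label{cpmem}
\begin{cases}
\Le^su=e^{i\pi s/2}|u|^2u,& x\in\R^3,\ t>0,\\
u=u_0,& x\in\R^3,\ t\le0,
\end{cases}
\qquad \tfrac34<s<1.
\end{equation}
The phase of the coupling constant makes \eqref{cpmem} Hamiltonian. The problem is mass supercritical, and $s>\frac34$ is exactly the condition for it to be energy subcritical. At $s=1$ it becomes $i\p_tu+\Delta u+|u|^2u=0$.

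\subsection{Background}
The soliton resolution conjecture predicts that bounded solutions of a dispersive equation split into solitary waves and free radiation. For the radial cubic equation in $\R^3$ with $s=1$, Tao \cite{T1} proved that a solution bounded in $H^1$ is the sum of a free wave, a smooth localized part and an error tending to zero in $\dot H^1$. The conjecture asks that the localized part approach standing waves. To prove this one must exclude every other kind of trapped motion, such as periodic or quasiperiodic breathers. We carry out this step for \eqref{cpmem}.

\subsection{The half-space formulation}
Put $a=1-2s$ and $A_s=2^{1-2s}\G(1-s)/\G(s)$. According to \cite{GS3}, the solution of \eqref{cpmem} is the trace $u=\gamma U:=U|_{z=0}$ of the solution of
\begin{equation}\label{half}
i\p_tU+\Delta_xU+\p_{zz}U+\frac az\p_zU=0\quad(z>0),\qquad
\lim_{z\to0^+}z^a\p_zU=-A_s|u|^2u,
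\end{equation}
whose initial value is the Poisson lifting $U(0)=\mathcal P_su_0$ of the history. We write $\|\cdot\|$ for the norm of $L^2_a=L^2(\R^3\times\R^+,A_s^{-1}z^adxdz)$. Let $H$ be the Neumann realization of $-\Delta_x-\p_{zz}-\frac az\p_z$ in this space, and let $\Sg(t)=e^{-itH}$. The energy space and the energy are
\[
\E=\{U\in L^2_a:\ \nabla U\in L^2_a,\ U\text{ radial in }x\},\qquad
E(U)=\tfrac12\|\nabla U\|^2-\tfrac14\|\gamma U\|_4^4,
\]
where $\nabla=\nabla_{x,z}$. A \emph{radial history of finite energy} is one with $\mathcal P_su_0\in\E$. Radial Schwartz histories are of this kind (Remark~\ref{R:hist}), and the problem is locally solvable in $\E$ (Proposition~\ref{P:lwp}).

For $\omega>0$, let $\mathcal Q_\omega$ be the set of nonzero radial solutions $Q\in H^s(\R^3;\C)$ of
\begin{equation}\label{Q}
(\omega-\Delta)^sQ=|Q|^2Q.
\end{equation}
Each $Q\in\mathcal Q_\omega$ is the trace of $\bQ=(H+\omega)^{-1}\gamma^*(|Q|^2Q)$, and $e^{i\omega t}\bQ$ solves \eqref{half}. These are the \emph{standing waves}. Excited states are included.

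\subsection{Main results}

Our first result describes all bounded radial solutions.

\medskip
\noindent\textbf{Theorem A} (Theorem~\ref{T:res}).
{\itshape Let $\frac34<s<1$. Let $u$ be a global solution of \eqref{cpmem} with a radial history of finite energy, and assume that $\sup_{t>0}\|u(t)\|_4<\infty$. Then there is $U_+\in\E$ such that one of the following holds as $t\to\infty$.
\begin{enumerate}
\item[$(i)$] $\|u(t)\|_{H^s}\to0$ and $\|U(t)-\Sg(t)U_+\|_{\E}\to0$.
\item[$(ii)$] There are a number $\omega>0$ and functions $Q(t)$, lying in a compact connected subset of $\mathcal Q_\omega$, such that
\[
\|u(t)-Q(t)\|_{H^s(\R^3)}\to0,\qquad
\big\|\nabla\big(U(t)-\Sg(t)U_+-\bQ(t)\big)\big\|\to0 .
\]
\end{enumerate}\par}
\medskip

The convergence holds for all times, and not only along a sequence. No free wave has to be subtracted from $u$, because the radiation leaves in the direction of the extension variable.

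We call a solution $U$ of \eqref{half} \emph{nonradiative} if it is defined and bounded in $\E$ for all $t\in\R$, and
\begin{equation}\label{nonrad}
\Sg(-t)U(t)\wk0\quad\text{in }\E\qquad\text{as }t\to\pm\infty .
\end{equation}
Theorem A rests on the classification of these solutions.

\medskip
\noindent\textbf{Theorem B} (Theorem~\ref{T:rigid}).
{\itshape Let $\frac34<s<1$. Every nonzero nonradiative solution is a standing wave $e^{i\omega t}\bQ$, with $\omega>0$ and $Q\in\mathcal Q_\omega$.\par}
\medskip

A bounded solution on $\R$ whose orbit is precompact in $L^2_a$ satisfies \eqref{nonrad}. Hence the only nonzero radial periodic, quasiperiodic or almost periodic solutions in $\E$ are the standing waves, whatever their size.

\begin{remark}\label{R:scope}
As in \cite{T1}, radial symmetry and boundedness are hypotheses. In case $(ii)$ we do not show that $Q(t)$ converges modulo phase, nor that the remainder in the half-space tends to zero in $L^2_a$. The proof uses $s<1$ in an essential way and gives no result for $s=1$.
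\end{remark}

\subsection{Outline of the proofs}
A double Duhamel argument shows that $U(t)-\Sg(t)U_+$ is precompact in the gradient norm and that its limit points are data of nonradiative solutions. This reduces Theorem A to Theorem B.

Let $U$ be nonradiative and $f=|u|^2u$. For $s=1$, absence of radiation would only say that $\widehat f(\xi,\tau)$ vanishes on the paraboloid $\tau=-|\xi|^2$. For $s<1$ it says that $\widehat f$ vanishes in the whole open region $\tau<-|\xi|^2$. We prove that $u$ is holomorphic in a sector of the variable $r=|x|$, so that $\widehat f$ is analytic in $|\xi|$. The vanishing then spreads to the half-space $\tau<0$.

Consequently $u$ and $f$ are holomorphic for $\Im t>0$, and along vertical lines they solve a fully fractional heat equation. The reflected functions $u^*(t)=\overline{u(\bar t)}$ and $f^*(t)=\overline{f(\bar t)}$ are holomorphic for $\Im t<0$. The identity
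\begin{equation}\label{mero}
u=\frac{f^*}{(u^*)^2}
\end{equation}
therefore continues $u$ meromorphically to the lower half-plane. By the equation, a pole of $f$ of order $m$ in the variable $r$ would give $u$ a singularity of order $m-2s$. This is incompatible with \eqref{mero}.

We must also prevent singularities from arriving from $|x|=\infty$. Formula \eqref{mero} gives a bound $\log|u|\le C\sa x\da^2$, and we turn it into a speed limit for the region where $u$ is large. It follows that $u$ is entire and of exponential type in $t$. Titchmarsh's convolution theorem then leaves a single frequency.

\subsection{Earlier work on soliton resolution}
Without the inverse scattering method, soliton resolution is known for energy critical wave equations, beginning with \cite{DKM}, and for Schr\"odinger equations with a self-dual structure \cite{KKO,KK}. For the classical nonlinear Schr\"odinger equation, the works \cite{T1,T2,SW,Ji} separate the radiation from a localized part without identifying the latter; see \cite{HJW} for a recent account. Equation \eqref{half} was introduced in \cite{GS2}. Among related models with concentrated nonlinearities, we mention defocusing scattering for a point interaction \cite{HKV} and well-posedness for a hypersurface \cite{CH}. We know of no earlier published resolution theorem for a focusing Schr\"odinger equation with a translation invariant pure power nonlinearity in more than one dimension.

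Several of our tools come from elsewhere. The weak radiation field and the use of both Duhamel formulas follow \cite{T1,T2,CKSTT}. Dilation analyticity and exterior complex scaling come from linear spectral theory \cite{AC,Si}, as does the splitting into incoming and outgoing waves by the Mellin transform \cite{Pe}. The plan of proving that a limit trajectory has compact time spectrum and then applying Titchmarsh's theorem is due to A.~I.~Komech and A.~A.~Komech \cite{KoKo}. Comech \cite{Co} carried out its second step for the classical Schr\"odinger equation. The first step is the known obstacle, because the spectral gap of a Schr\"odinger operator is unbounded \cite[Remark~3.12]{Ko}. Sections~\ref{S:dil}--\ref{S:rigid} overcome it for \eqref{cpmem}.

\subsection{Notation}
\begin{itemize}
\item We fix $\frac34<s<1$ and put $\beta=s-\frac34\in(0,\frac14)$.
\item $\|\cdot\|_p$ is the norm of $L^p(\R^3)$, and $\sa x\da=(1+|x|^2)^{1/2}$. Radial functions are also written as even functions of $r$.
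\item For a solution $U$ we always write $u=\gamma U$ and $f=|u|^2u$. Constants may depend on $s$ and on the solution.
\item Plane waves are $e^{i(x\cdot\xi+t\tau)}$. The \emph{spectrum} of a bounded function on $\R$ is the support of its Fourier transform.
\item $\C_\pm=\{\pm\Im t>0\}$, and $D(z,R)$ is the disc with center $z$ and radius $R$. For a function of real or complex variables, $h^*(r,t)=\overline{h(\bar r,\bar t)}$.
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{S:energy} sets up the problem in $\E$, and Section~\ref{S:comp} proves asymptotic compactness. In Section~\ref{S:dil} we show that nonradiative solutions have no negative frequencies. Section~\ref{S:imag} derives the equation in imaginary time. Theorem B is proved in Section~\ref{S:rigid} and Theorem A in Section~\ref{S:res}. The appendix contains two inequalities for superharmonic functions.

\section{The equation in the energy space}\label{S:energy}

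In this section we record the trace estimates and the local theory. By the Fourier--Hankel calculus of \cite{GS1}, recalled in \cite[Section~7.3]{GS3}, the formula
\[
U(x,z)=c\int_{\R^3}\int_0^\infty e^{ix\cdot\xi}(\lambda z)^sJ_{-s}(\lambda z)\,\widetilde U(\xi,\lambda)\,\lambda^ad\lambda\,d\xi
\]
identifies $L^2_a$ unitarily with $L^2(\lambda^ad\lambda\,d\xi)$ and turns $H$ into multiplication by $|\xi|^2+\lambda^2$. Thus $\widehat{\gamma U}(\xi)$ is a constant multiple of $\int_0^\infty\widetilde U\lambda^ad\lambda$. With our normalization of the measure, integration in $\lambda$ gives
\begin{equation}\label{kernel}
\gamma e^{-\zeta H}\gamma^*=\frac{\zeta^{s-1}}{\G(s)}\,e^{\zeta\Delta},\qquad \Re\zeta>0 .
\end{equation}
Let $\mathcal D$ be the dense class of those $\Phi$ for which $\widetilde\Phi\in C_0^\infty(\R^3\times(0,\infty))$. The substitution $\tau=-|\xi|^2-\lambda^2$ shows that
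\begin{equation}\label{tests}
\{\gamma\Sg(\cdot)\Phi:\Phi\in\mathcal D\}
=\big\{\varphi\in\mathscr S(\R^4):\widehat\varphi\in C_0^\infty(\{\tau<-|\xi|^2\})\big\}.
\end{equation}

\begin{lemma}\label{L:trace}
For $U\in\E$ one has
\begin{gather}
\|\gamma U\|_{\dot H^s}\le C\|\nabla U\|,\qquad \|\gamma U\|_2\le C\|U\|^s\|\nabla U\|^{1-s},\label{tr1}\\
\|\gamma U\|_4\le C\|H^{\frac{1-\beta}2}U\|\le C\|U\|^\beta\|\nabla U\|^{1-\beta},\label{tr2}\\
|\gamma U(r)|\le C\|U\|_\E\min\{r^{s-\frac32},r^{-1}\}.\label{tr3}
\end{gather}
The map $\gamma:\E\to L^4$ is compact. As $t\to\pm\infty$, $\Sg(t)U\wk0$ in $\E$ and $\gamma\Sg(t)U\to0$ in $H^s$.
\end{lemma}

\begin{proof}
Apply Cauchy--Schwarz in $\lambda$, using
\[
\int_0^\infty(b^2+\lambda^2)^{-\alpha}\lambda^ad\lambda=Cb^{2-2s-2\alpha},\qquad\alpha>1-s .
\]
The choice $b=|\xi|$, $\alpha=1$ gives the first inequality in \eqref{tr1}. Taking $b$ constant and optimizing gives the second. The choice $b=|\xi|$, $\alpha=1-\beta$ and the embedding $\dot H^{3/4}\subset L^4$ give \eqref{tr2}. For radial $h$ we have $rh(r)=c\int_0^\infty\sin(r\xi)\xi\widehat h(\xi)d\xi$, and \eqref{tr3} follows by Cauchy--Schwarz since $\frac12<s<\frac32$. Compactness follows from Rellich's theorem and \eqref{tr3}. The last assertions are clear for $U\in\mathcal D$ and extend by density.
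\end{proof}

\begin{definition}\label{D:sol}
A solution of \eqref{half} on an interval $I$ is a function $U\in L^\infty_{\rm loc}(I;\E)\cap C(I;L^2_a)$ such that
\begin{equation}\label{duh}
U(t)=\Sg(t-t_0)U(t_0)+i\int_{t_0}^t\Sg(t-t')\gamma^*f(t')\,dt'\quad\text{in }\E',\qquad t,t_0\in I .
\end{equation}
It is called bounded if $\sup_I\|U(t)\|_\E<\infty$.
\end{definition}

Solutions are preserved by the time reversal $U(t)\mapsto\overline{U(-t)}$. Apply $\gamma e^{-\ve H}$ to \eqref{duh} and let $\ve\downarrow0$. By \eqref{kernel} and the bound $\|e^{\zeta\Delta}\|_{L^{4/3}\to L^4}\le C|\zeta|^{-3/4}$, we obtain
\begin{equation}\label{volt}
u(t)=\gamma\Sg(T)U(t-T)+\frac{e^{i\pi s/2}}{\G(s)}\int_0^T\sigma^{s-1}e^{i\sigma\Delta}f(t-\sigma)\,d\sigma ,\qquad T>0,
\end{equation}
with an integrand that is $O(\sigma^{\beta-1})$ in $L^4$. For $T=t$ this is the Volterra equation that characterizes the mild solutions of \eqref{cpmem} in \cite[Section~9.3]{GS3}.

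A bounded solution is Lipschitz with values in $\E'$, hence H\"older continuous of order $\frac12$ with values in $L^2_a$. Lemma~\ref{L:trace} therefore gives
\begin{equation}\label{apriori}
\|u(t)-u(t')\|_2\le C|t-t'|^{\frac s2},\qquad \|f(t)\|_1+\|f(t)\|_{\frac43}\le C,\qquad |f|\le C\min\{r^{3s-\frac92},r^{-3}\}.
\end{equation}

\begin{proposition}\label{P:lwp}
For every $U_0\in\E$ there is a unique maximal solution with $U(0)=U_0$. It is continuous with values in $\E$, and $\|U(t)\|$ and $E(U(t))$ are constant. It is global and bounded if $\|u(t)\|_4$ stays bounded.
\end{proposition}

\begin{proof}
We use the standard scheme of \cite[Section~3.3]{Ca}. Uniqueness of $u$, and hence of $U$, follows from \eqref{volt} because $\sigma^{\beta-1}$ is locally integrable.

Let $\Pi_n=\mathbf 1_{[0,n]}(H)$ and solve the ordinary differential equation $i\p_tU_n=HU_n-\Pi_n\gamma^*(|\gamma U_n|^2\gamma U_n)$ in $\Pi_n\E$, with datum $\Pi_nU_0$. It conserves mass and energy. As long as $\|U_n\|_\E\le\|U_0\|_\E+1$, we have $\|U_n(t)-U_n(t')\|\le C|t-t'|^{1/2}$. By \eqref{tr2} and the conservation laws, $\|U_n(t)\|_\E^2\le\|U_0\|_\E^2+C|t|^{\beta/2}$. Thus the $U_n$ are bounded on an interval depending only on $\|U_0\|_\E$.

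Since $\gamma:\E\to L^4$ is compact, a weak limit $U$ is a solution whose mass and energy at time $t$ do not exceed those of $U_0$. Solving backwards from time $t$ and using uniqueness gives equality. Hence $\|U(t)\|_\E$ is continuous, and weak continuity improves to strong continuity. The last assertion follows from the conservation laws.
\end{proof}

\begin{remark}\label{R:hist}
Let $u_0$ be a radial Schwartz history and $U_0=\mathcal P_su_0$. By \cite[Theorem~5.1 and Lemma~8.1]{GS3}, the functions $U_0$, $\nabla_xU_0=\mathcal P_s\nabla_xu_0$ and $z^{-a}\p_z(z^a\p_zU_0)=\mathcal P_s(-i\p_tu_0-\Delta_xu_0)$ lie in $L^2_a$. Integration in $z$ shows that $z^a\p_zU_0$ is bounded in $L^2_x$ for $z\le1$. Since $a<1$, this and interpolation in $z\ge1$ give $U_0\in\E$.
\end{remark}

\section{Asymptotic compactness}\label{S:comp}

We now remove the radiation from a bounded solution and show that the rest is precompact. Let $P_N=\chi(H/N^2)$, $N\in2^{\mathbb Z}$, where $\chi\in C_0^\infty((\frac14,4))$ is real and $\sum_NP_N^2=I$. For a bounded interval $J$ set
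\[
\mathscr D(J)=\int_J\Sg(-t)\gamma^*f(t)\,dt .
\]

\begin{lemma}\label{L:double}
Let $U$ be a bounded solution, let $T\ge N^{-2}$, and let $J_-\subset(-\infty,t_0-T]$ and $J_+\subset[t_0+T,\infty)$ be bounded intervals in its domain. Then
\[
N^2|\sa P_N\mathscr D(J_-),P_N\mathscr D(J_+)\da|\le C\,(N^{-2\beta}+N^{-8\beta})\,(N^2T)^{s-1}.
\]
\end{lemma}

\begin{proof}
We may take $t_0=0$. When $2^k\le N^2|t|<2^{k+1}$, put $R_k=2^{k-1}/N$ and split $f(t)$ into $f^{\rm out}=f\mathbf 1_{\{|x|>R_k\}}$ and $f^{\rm in}=f-f^{\rm out}$. Accordingly, $\mathscr D(J_\pm)=\mathscr D^{\rm out}_\pm+\mathscr D^{\rm in}_\pm$.

Expanding the square and using \eqref{kernel}, we find for any source $g$
\begin{equation}\label{L2duh}
\Big\|\int_J\Sg(-t)\gamma^*g(t)\,dt\Big\|\le C|J|^{\frac{1+s}2}\sup_J\|g(t)\|_2 .
\end{equation}
Take $g=f\mathbf 1_{\{|x|>R_k\}}$, and let $J$ be the part of $J_\pm$ with index $k$. By \eqref{tr3} and \eqref{apriori},
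\[
\|g(t)\|_2\le CR_k^{3s-3},\qquad \|g(t)-g(t-N^{-2})\|_2\le CR_k^{2s-3}N^{-s}.
\]
The operator $I-\Sg(-N^{-2})$ is bounded below on the range of $P_N$, uniformly in $N$. Applied to the integral in \eqref{L2duh}, it replaces $g(t)$ by $g(t)-g(t-N^{-2})$, up to two integrals over intervals of length at most $N^{-2}$. Therefore
\begin{equation}\label{out}
\begin{aligned}
N\|P_N\mathscr D_\pm^{\rm out}\|
&\le CN\sum_{2^{k+1}>N^2T}\Big[(2^kN^{-2})^{\frac{1+s}2}R_k^{2s-3}N^{-s}+N^{-1-s}R_k^{3s-3}\Big]\\
&\le CN^{-4\beta}\sum_{2^{k+1}>N^2T}2^{-\frac52k(1-s)}\le CN^{-4\beta}(N^2T)^{s-1}.
\end{aligned}
\end{equation}

The kernel of $\gamma P_N^2\Sg(\sigma)\gamma^*$ is
\[
c\iint e^{i(x-x')\cdot\xi-i\sigma(|\xi|^2+\lambda^2)}\chi^2\Big(\frac{|\xi|^2+\lambda^2}{N^2}\Big)\lambda^ad\lambda\,d\xi .
\]
If $|x-x'|\le N|\sigma|/2$, integration by parts in the radial variable of $(\xi,\lambda)$ bounds it by $C_mN^{5-2s}(N^2|\sigma|)^{-m}$ for every $m$. This condition holds on the supports of $f^{\rm in}(t)$ and $f^{\rm in}(t')$ when $t\in J_-$, $t'\in J_+$ and $\sigma=t'-t$. Moreover $\|f^{\rm in}(t)\|_1\le C(N|t|)^{3/4}$ by H\"older's inequality. Integrating in $t$ and $t'$, we obtain
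\begin{equation}\label{in}
N^2|\sa P_N\mathscr D_-^{\rm in},P_N\mathscr D_+^{\rm in}\da|\le CN^{-2\beta}(N^2T)^{-1}.
\end{equation}
Finally, $N\|P_N\mathscr D(J_\pm)\|\le C$ by \eqref{duh}. Together with \eqref{out} and \eqref{in}, this proves the lemma.
\end{proof}

\begin{theorem}\label{T:comp}
Let $U$ be a bounded solution on $[0,\infty)$. Then $\Sg(-t)U(t)$ has a weak limit $U_+\in\E$ as $t\to\infty$. Put $W(t)=U(t)-\Sg(t)U_+$. Every sequence $t_n\to\infty$ has a subsequence for which there is a nonradiative solution $V$ with
\[
U(t_n+t)\wk V(t)\quad\text{for all }t\in\R,\qquad \|\nabla(W(t_n)-V(0))\|\to0 .
\]
\end{theorem}

\begin{proof}
For $\Phi\in\mathcal D$, the derivative of $\sa U(t),\Sg(t)\Phi\da$ is $i\sa f(t),\gamma\Sg(t)\Phi\da$, which is integrable by \eqref{tests}. Hence $U_+$ exists.

By equicontinuity we may assume that $U(t_n+t)\wk V(t)$ for all $t$. The traces converge in $L^4$, so $V$ is a bounded solution on $\R$. For $\Phi\in\mathcal D$ and $1\le T\le t_n$,
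\begin{align*}
\sa W(t_n+T),\Sg(T)\Phi\da&=-i\int_T^\infty\sa f(t_n+t),\gamma\Sg(t)\Phi\da\,dt,\\
\sa U(t_n-T),\Sg(-T)\Phi\da&=\sa\Sg(t_n)U(0),\Phi\da+i\int_{-t_n}^{-T}\sa f(t_n+t),\gamma\Sg(t)\Phi\da\,dt .
\end{align*}
Both integrals are $O(1/T)$, uniformly in $n$. Thus $\sa V(\pm T),\Sg(\pm T)\Phi\da=O(1/T)$, and $V$ is nonradiative.

It remains to prove strong convergence. Let $Y(t)=\Sg(-t)W(t)$, so that $Y(t)\wk0$ and $Y(t')-Y(t)=i\mathscr D([t,t'])$. Lemma~\ref{L:double} gives, for $t\ge T\ge N^{-2}$,
\begin{equation}\label{YY}
N^2|\sa P_N(Y(t-T)-Y(0)),P_NY(t+T)\da|\le C(N^{-2\beta}+N^{-8\beta})(N^2T)^{s-1}.
\end{equation}
Take $N\ge1$ and $T=N^{-2}$. By the dual of \eqref{tr2}, $N\|P_N(Y(t\pm T)-Y(t))\|\le CN^{-\beta}$. Then \eqref{YY} yields
\[
N\|P_NW(t)\|\le C\big(N\|P_NY(0)\|+N^{-\beta}\big),\qquad t\ge1 .
\]
The right-hand side is square summable over $N\ge1$. For $N\le1$ we have $N\|P_NW(t)\|\le CN$. It therefore suffices to show that $Z_n=P_N(W(t_n)-V(0))\to0$ for each fixed $N$.

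We know that $Z_n\wk0$. Since $f(t_n+t)$ converges in $L^{4/3}$, \eqref{duh} gives for fixed $T$
\[
P_N\Sg(\mp T)W(t_n\pm T)=P_N\Sg(\mp T)V(\pm T)+Z_n+o(1)\quad\text{in }L^2_a .
\]
Consequently
\[
\sa P_NY(t_n-T),P_NY(t_n+T)\da=\sa P_N\Sg(T)V(-T),P_N\Sg(-T)V(T)\da+\|Z_n\|^2+o(1).
\]
By \eqref{YY} and $Y(t_n+T)\wk0$, the left-hand side has modulus at most $C_NT^{s-1}+o(1)$. The first term on the right has modulus at most $C_NT^{s-1}$, by Lemma~\ref{L:double} for $V$ and \eqref{nonrad}. Let $n\to\infty$ and then $T\to\infty$.
\end{proof}

\section{Dilation analyticity and the time spectrum}\label{S:dil}

Throughout Sections~\ref{S:dil}--\ref{S:rigid}, $U$ is a nonradiative solution. Let $p_\zeta(x)=(4\pi\zeta)^{-1/2}e^{-x^2/(4\zeta)}$. For radial $h\in L^1(\R^3)$ and $\Re\zeta\ge0$, $\zeta\ne0$,
\begin{equation}\label{radial}
r\,e^{\zeta\Delta}h(r)=\int_0^\infty q_\zeta(r,r')\,r'h(r')\,dr',\qquad q_\zeta(r,r')=p_\zeta(r-r')-p_\zeta(r+r').
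\end{equation}
We have $|q_\zeta|\le C|\zeta|^{-1/2}(rr'/|\zeta|)^\alpha$ for $0\le\alpha\le1$. Taking $\alpha=1-s$ and $\alpha=1$ and using \eqref{apriori}, we get
\begin{equation}\label{abs}
|\zeta|^{s-1}\int_0^\infty|q_\zeta(r,r')|\,r'|f(r',t)|\,dr'\le C\min\big\{r^{1-s}|\zeta|^{2\beta-1},\ r|\zeta|^{s-\frac52}\big\}.
\end{equation}

\subsection{The kernel in logarithmic coordinates}
Set $v(y,t)=e^{sy}u(e^y,t)$. By \eqref{tr3}, $v$ is bounded and continuous on $\R^2$. Multiply \eqref{volt} by $r^s$. By \eqref{tr3} and \eqref{nonrad}, the first term on the right tends to zero pointwise and boundedly as $T\to\infty$. In the second term put $r=e^y$, $r'=e^{y'}$ and $4\sigma=e^{2\ell}$. We find, with bounded pointwise convergence and a constant $c_0$,
\begin{equation}\label{logeq}
v(y,t)=\lim_{L\to\infty}c_0\int_{-\infty}^L\int_\R F(y-\ell,y'-\ell)\,(|v|^2v)(y',t-\tfrac14e^{2\ell})\,dy'd\ell .
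\end{equation}
Here $F$ is the entire function
\[
F(y,y')=\rho^{s-1}(\rho')^{2-3s}\big[e^{i(\rho-\rho')^2}-e^{i(\rho+\rho')^2}\big],\qquad \rho=e^y,\quad\rho'=e^{y'} .
\]
By \eqref{abs}, for fixed $L$ the integral converges absolutely, with a bound independent of $y$.

The kernel $F$ is not integrable on $\R^2$, because of waves that travel outwards. These have positive frequency in $y$, and we now discard them. Let $\phi$ have a real Fourier transform in $C_0^\infty((-2,-\frac12))$, with $\sum_{j\in\mathbb Z}\widehat\phi(2^{-j}\nu)=1$ for $\nu<0$. Put $\phi_j(y)=2^j\phi(2^jy)$. Then
\begin{equation}\label{phi}
\|\phi_j(\cdot-i\vartheta)\|_{L^1(\R)}\le Ce^{-2^j\vartheta/4},\qquad\vartheta\ge0 .
\end{equation}
Write $F_\theta(y,y')=F(y+i\theta,y'+i\theta)$ and $\theta_0=\frac1{10}$. Convolutions act on the first variable.

\begin{lemma}\label{L:F}
For $j\ge0$ and $0\le\theta\le\theta_0$ one has $\|\phi_j*F_\theta\|_{L^1(\R^2)}\le C2^{-j/4}$.
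\end{lemma}

\begin{proof}
For real $y,y'$ put $m=\rho\rho'$ and
\[
B(y,y')=\rho^{s-1}(\rho')^{2-3s}\min\{1,m\}=(\rho/\rho')^{2\beta}\,m^{\frac12-s}\min\{1,m\}.
\]
Both exponentials in $F_\theta$ have modulus at most one, so $|F_\theta|\le CB$. Split $F_\theta=F^1+F^2$, where $F^1=F_\theta\mathbf 1_{\{\rho\le2\rho'\}}$.

On $\{\rho\le2\rho'\}$, differentiation gives $|\p_yF_\theta|\le C(1+m)B$. Since $s>\frac34$, the function $(1+m)^{1/4}B$ is integrable on this set, and $B$ is integrable along its boundary line. Hence
\[
\|F^1(\cdot-h,\cdot)-F^1\|_{L^1(\R^2)}\le C|h|^{1/4},\qquad h\in\R .
\]
As $\phi_j$ has mean zero, $\|\phi_j*F^1\|_{L^1}\le C2^{-j/4}$.

For $\rho\ge2\rho'$ and $0\le\vartheta\le\theta_0$, the numbers $\rho e^{i\vartheta}\pm\rho'$ have modulus at least $\rho/2$ and argument in $[\vartheta/2,3\vartheta]$. Thus $\Im\big(e^{2i\theta}(\rho e^{i\vartheta}\pm\rho')^2\big)\ge c\vartheta\rho^2$, and
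\[
|F_\theta(y+i\vartheta,y')|\le CB(y,y')e^{-c\vartheta\rho^2}.
\]
In the integral
\[
(\phi_j*F^2)(y,y')=\int_{y'+\log2}^\infty\phi_j(y-y_1)F_\theta(y_1,y')\,dy_1
\]
we may therefore move the path to a vertical segment of height $\theta_0$, followed by a horizontal ray. By \eqref{phi},
\[
\|\phi_j*F^2\|_{L^1}\le C2^{-j}\int_\R B(y'+\log2,y')\,dy'+Ce^{-2^j\theta_0/4}\iint_{\rho\ge2\rho'}Be^{-c\rho^2}dy\,dy'.
\]
The last integral is finite because $B\le\rho^s(\rho')^{3-3s}$ and $s<1$.
\end{proof}

For $0\le\theta\le\theta_0$, let $X_\theta$ be the space of bounded continuous functions on $\{|\Im y|\le\theta\}\times\R$ that are holomorphic in $y$ in the interior, with the supremum norm. Define
\[
T_jh(y,t)=c_0\iint(\phi_j*F_0)(y-\ell,y'-\ell)\,h(y',t-\tfrac14e^{2\ell})\,dy'd\ell .
\]

\begin{lemma}\label{L:T}
For $j\ge0$ and $0\le\theta\le\theta_0$ one has $\|T_j\|_{X_\theta\to X_\theta}\le C2^{-j/4}$.
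\end{lemma}

\begin{proof}
The function $T_jh(\cdot,t)$ is bounded on $\R$ and has compact spectrum in $(-\infty,0)$. It is therefore entire, and its supremum over $\Im y\le\theta$ equals its supremum over $\Im y=\theta$. By Lemma~\ref{L:F}, it is enough to show that
\begin{equation}\label{shift}
T_jh(y+i\theta,t)=c_0\iint(\phi_j*F_\theta)(y-\ell,y'-\ell)\,h(y'+i\theta,t-\tfrac14e^{2\ell})\,dy'd\ell .
\end{equation}
Replacing $h$ by $e^{-y^2/n}h$ and letting $n\to\infty$, we may assume that $h$ has Gaussian decay in $\Re y$. Fix $\ell$ and $t$. Since $B\le(\rho')^{-4\beta}$, the function
\[
G(y)=\int_\R F(y-\ell,y+b-\ell)\,h(y+b,t-\tfrac14e^{2\ell})\,db
\]
is bounded and continuous for $0\le\Im y\le\theta$, and holomorphic in the interior. By Cauchy's theorem, $\phi_j(\cdot+i\theta)*G=\phi_j*G(\cdot+i\theta)$. Integration in $\ell$ gives \eqref{shift}.
\end{proof}

\begin{proposition}[Dilation analyticity]\label{P:dil}
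There is $\theta>0$ such that $v\in X_\theta$.
\end{proposition}

\begin{proof}
Let $\mathcal N(h)=h^2h^*$. Convolving \eqref{logeq} with $\phi_j$ gives $\phi_j*v=T_j\mathcal N(v)$. Let $\mathcal Ch(y,t)=h^*(y,-t)$, which is an isometry of every $X_\theta$. The time reversed solution is also nonradiative, so $\overline{\phi_j}*v=\mathcal CT_j\mathcal C\mathcal N(v)$. Hence, for every $J\ge4$, $v$ is a fixed point of
\[
h\longmapsto v_J+\sum_{j>J}(T_j+\mathcal CT_j\mathcal C)\mathcal N(h),
\]
where $v_J$ is the Littlewood--Paley projection of $v$ onto $y$-frequencies $|\nu|\le2^{J+1}$.

Put $\theta=2^{-J}$. Then $\|v\|_{X_0}+\|v_J\|_{X_\theta}\le M$, with $M$ independent of $J$. By Lemma~\ref{L:T}, for large $J$ the map above is a contraction of the ball of radius $2M$, both in $X_0$ and in $X_\theta$. Its fixed point in $X_\theta$ restricts to the fixed point in $X_0$, which is $v$.
\end{proof}

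\subsection{Absence of negative frequencies}

\begin{theorem}\label{T:half}
For every $r>0$, the spectrum of $f(r,\cdot)$ lies in $[0,\infty)$.
\end{theorem}

\begin{proof}
By \eqref{duh} and \eqref{nonrad}, $\int_\R\sa f(t),\gamma\Sg(t)\Phi\da dt=0$ for all $\Phi\in\mathcal D$. In view of \eqref{tests}, this means that $\widehat f=0$ in $\{\tau<-|\xi|^2\}$. Let $\widehat\psi\in C_0^\infty((-\infty,0))$ and $h=\int f(t)\overline{\psi(t)}\,dt\in L^1(\R^3)$. Then $\widehat h$ vanishes near the origin.

By Proposition~\ref{P:dil}, $h(r)$ is holomorphic and $O(|r|^{-3s})$ in $|\arg r|<\theta$. In the formula
\[
\xi\,\widehat h(\xi)=c\int_0^\infty(e^{i\xi r}-e^{-i\xi r})\,rh(r)\,dr,\qquad\xi>0,
\]
the integral over $(0,1)$ is entire in $\xi$. The integrals of $e^{\pm i\xi r}rh(r)$ over $(1,\infty)$ can be moved to the rays $1+e^{\pm i\theta/2}\R^+$, and so they are analytic in $\xi>0$. Thus $\widehat h$ is real analytic on $(0,\infty)$, and $h=0$.
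\end{proof}

\section{The equation in imaginary time}\label{S:imag}

By Theorem~\ref{T:half}, the Poisson integral in $t$ extends $f$ holomorphically to $\C_+$. It preserves the bounds for $f$ in \eqref{apriori} and \eqref{abs}. In this section we use this extension to replace the oscillatory kernel in \eqref{volt} by the positive kernel of
\[
\K=\frac1{\G(s)}\int_0^\infty\vs^{s-1}e^{\vs\Delta}e^{-\vs|D_t|}\,d\vs=(|D_t|-\Delta)^{-s}.
\]

\begin{proposition}\label{P:heat}
One has $u=\K f$. The function $u$ extends holomorphically to $t\in\C_+$, and for $\Im t\ge0$
\begin{gather}
u(t)=\frac1{\G(s)}\int_0^\infty\vs^{s-1}e^{\vs\Delta}f(t+i\vs)\,d\vs,\label{heat}\\
|u|\le C\sa x\da^{-1},\qquad |f|\le C\sa x\da^{-3},\qquad\|f(t)\|_1\le C.\label{decay}
\end{gather}
\end{proposition}

\begin{proof}
Fix $r>0$ and $t\in\R$, and let $T\to\infty$ in \eqref{volt}. Then $\G(s)u(r,t)$ is the integral of $\zeta^{s-1}\big(e^{\zeta\Delta}f(t+i\zeta)\big)(r)\,d\zeta$ along the positive imaginary axis. The integrand is holomorphic in the first quadrant, and \eqref{abs} allows us to rotate the path to the positive real axis. This gives $u=\K f$. Since $\K$ commutes with convolution in $t$, the spectrum of $u(r,\cdot)$ lies in $[0,\infty)$ and \eqref{heat} persists in $\C_+$.

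Positivity gives $\sup_t|u|\le(-\Delta)^{-s}\sup_t|f|$. Hence a bound $|u|\le Cr^{-b}$ for $r\le1$, with $0<b<s$, implies the same bound with $b$ replaced by $\max\{2b-s,0\}$. We start from $b=\frac32-s<s$ and reach $b=0$ in finitely many steps. With \eqref{tr3}, this proves \eqref{decay}.
\end{proof}

\begin{lemma}\label{L:tube}
There is $\kappa>0$ such that $u$ extends to a bounded holomorphic function on $\{(x,t)\in\C^4:|\Im x|<\kappa,\ |\Im t|<\kappa\}$.
\end{lemma}

\begin{proof}
Let $\K_\ve$ be the part $\vs<\ve$ of $\K$, and write \eqref{heat} as
\begin{equation}\label{split}
u=b_\ve+\K_\ve f,\qquad b_\ve(t)=\frac1{\G(s)}\int_\ve^\infty\vs^{s-1}e^{\vs\Delta}f(t+i\vs)\,d\vs .
\end{equation}
The operator $\K_\ve$ is convolution with a kernel of $L^1$ norm $C\ve^s$. The function $b_\ve$ is holomorphic for $x\in\C^3$ and $\Im t>-\ve$, and it is bounded when $|\Im x|\le1$.

Let $M=\sup|u|$ and fix $\ve$ small. Then $|b_\ve|\le M+1$ on $\R^4$, and by Cauchy's estimates $|b_\ve|\le M+2$ on a tube of small width $\kappa$. The map $h\mapsto b_\ve+\K_\ve(h^2h^*)$ is a contraction of the ball of radius $M+3$, both among bounded functions on $\R^4$ and among bounded holomorphic functions on the tube. The two fixed points agree on $\R^4$.
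\end{proof}

The sector in Proposition~\ref{P:dil} may be narrow. For large $r$ we shall need a sector of opening greater than $\pi/2$. Let $\Sigma=\{|\arg\zeta|<\pi/3\}$, and from now on put $w=ru$ and $g=rf$.

\begin{lemma}\label{L:wide}
For large $R$, $w$ extends to a bounded holomorphic map from $R+\Sigma$ to $C_b(\R_t)$.
\end{lemma}

\begin{proof}
For $x>0$ define an operator on $C_b(\R)$ by
\[
k(x)=\frac1{\G(s)}\int_0^\infty\vs^{s-1}\big(p_\vs(x)-p_\vs(0)\big)e^{-\vs|D_t|}\,d\vs .
\]
The Poisson semigroup is holomorphic in $\Re\vs>0$ and bounded in every smaller sector. Rotating the path to $\arg\vs=\arg x$, we see that $k$ is holomorphic in $\Re x>0$, with $\|k(x)\|\le C|x|^{2s-1}$ in every smaller sector. Thus $\|k'(x)\|\le C|x|^{2s-2}$ in $\Sigma$, and integration along a segment gives
\begin{equation}\label{k}
\|k(x_1)-k(x_2)\|\le C|x_1-x_2||x_2|^{2s-2},\qquad x_1,x_2\in\Sigma .
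\end{equation}
By \eqref{radial}, the identity $u=\K f$ reads $w(r)=\int_0^\infty[k(|r-r'|)-k(r+r')]g(r')dr'$. Hence, on $(R,\infty)$, $w$ is a fixed point of the map $\Psi$ defined at $r=R+\zeta$ by
\[
\Psi h(r)=\int_0^R[k(r-r')-k(r+r')]g(r')\,dr'
+\int_0^\infty[k(|1-\lambda|\zeta)-k(r+r_\lambda)]\frac{(h^2h^*)(r_\lambda)}{r_\lambda^2}\,\zeta\,d\lambda,
\]
where $r_\lambda=R+\lambda\zeta$. This formula makes sense for $\zeta\in\Sigma$ and preserves holomorphy.

By \eqref{k} and \eqref{decay}, the first integral is $O(R^{2s-2}\log R)$. In the second, the bracket has norm at most $C|r_\lambda|^{2s-1}$, and $\int_0^\infty|r_\lambda|^{2s-3}|\zeta|d\lambda\le CR^{2s-2}$. For large $R$, $\Psi$ is therefore a contraction of the ball of radius $1+\sup|w|$, both on $(R,\infty)$ and on $R+\Sigma$. The conclusion follows from uniqueness of the fixed point.
\end{proof}

Set
\begin{equation}\label{Omega}
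\Omega=\{|\Im r|<\kappa\}\cup(R+\Sigma).
\end{equation}
For real $t$, the functions $u$ and $f=u^2u^*$ are holomorphic in $r\in\Omega$ and uniformly bounded. By analytic continuation in $r$, their spectra lie in $[0,\infty)$ for every $r\in\Omega$. Hence $u$ and $f$ are bounded and holomorphic on $\Omega\times\C_+$, and $u^*$ and $f^*$ are bounded and holomorphic on $\Omega\times\C_-$.

\section{Rigidity of nonradiative solutions}\label{S:rigid}

In this section we assume $U\ne0$. Then $u\not\equiv0$, by \eqref{duh} and \eqref{nonrad}. Let $\delta\in[\kappa,\infty]$ be the supremum of those $\sigma$ for which $u$ extends to a bounded continuous function on $\R^3\times\{\Im t>-\sigma\}$, holomorphic in $t$. Our aim is to show that $\delta=\infty$.

In the layer $-\delta<\Im t\le0$ we continue $f$ as $u^2u^*$. By \eqref{decay},
\begin{equation}\label{flayer}
|f|\le C\sa x\da^{-1}|u|^2,\qquad x\in\R^3,\quad-\delta<\Im t\le0 .
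\end{equation}
By analytic continuation, \eqref{heat} holds for $\Im t>-\delta$, and $f^*=u(u^*)^2$ in the layer. Thus \eqref{mero} extends $u$ to a meromorphic function on $\Omega\times\C_-$. The functions $w=ru$ and $g=ru^2u^*$ are meromorphic there as well.

\subsection{Absence of poles}

\begin{lemma}\label{L:poles}
The function $u$ is holomorphic in $\{|\Im r|<\kappa/8\}\times\{-\delta<\Im t<0\}$.
\end{lemma}

\begin{proof}
Call $t_1$ \emph{regular} if $u^*(\cdot,t_1)\not\equiv0$ and if, near each point $(r_1,t_1)$ of the polar set of $g$, one can write $g$ as $(r-X(t))^{-m}$ times a nonvanishing holomorphic function, with $X$ holomorphic. All but countably many $t_1$ are regular. Indeed, the zeros and poles of a meromorphic function form an analytic curve. It has discrete singular points and countably many components $\{t=\mathrm{const}\}$, and on the other components the projection to $t$ has discrete critical points.

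Fix a regular $t_1$ in the layer and $r_0\in\R$. We shall show that $w(\cdot,t_1)$ has no pole in the triangle
\[
\triangle=\{0\le\Im r\le\kappa/8-\tfrac12|\Re r-r_0|\}.
\]
Choose a disc $D$ centered at $r_0$, of radius in $(\kappa/2,\kappa)$, with no pole of $g(\cdot,t_1)$ on its boundary. For small $\ve$ and $|t-t_1|\le\ve$,
\begin{equation}\label{laurent}
g(r,t)=g_0(r,t)+\sum_{j}\sum_{m=1}^{m_j}\frac{a_{jm}(t)}{(r-X_j(t))^m},\qquad a_{jm_j}(t_1)\ne0 .
\end{equation}
The sum is finite, its coefficients are holomorphic, and the points $X_j(t_1)\in D$ are distinct. None of them is real, since $g$ is bounded for real $r$ by \eqref{flayer}. The function $g_0$ is holomorphic in $D$ and uniformly bounded on $\R\cup D$. By \eqref{split} and \eqref{radial}, for real $r$,
\begin{equation}\label{wloc}
w(r,t_1)=rb_\ve(r,t_1)+\frac1{\G(s)}\int_0^\ve\vs^{s-1}\int_\R p_\vs(r-r')g(r',t_1+i\vs)\,dr'd\vs .
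\end{equation}
The first term is entire. We insert \eqref{laurent} in the second and continue each piece in $r$.

The contribution of $g_0$ is holomorphic in the square $|\Re r-r_0|+|\Im r|<\kappa/2$, which contains $\triangle$. To see this, replace $[r_0-\kappa/2,r_0+\kappa/2]$ by the broken line through $r$. On the new path $\Re(r-r')^2\ge c|r-r'|^2$, locally uniformly in $r$. Hence the inner integral is bounded independently of $\vs$.

Next consider one term $a(t)(r-X(t))^{-m}$ with $\Im X>0$. For real $r$ it equals $c_ma(t)\int_0^\infty\xi^{m-1}e^{-i\xi(r-X(t))}d\xi$, with $c_m\ne0$. Its contribution to \eqref{wloc} is
\begin{equation}\label{polar}
c_m\int_0^\infty\xi^{m-1}A(\xi)e^{-i\xi(r-X(t_1))}d\xi,
\end{equation}
where
\[
A(\xi)=\frac1{\G(s)}\int_0^\ve\vs^{s-1}a(t_1+i\vs)\,e^{-\vs\xi^2+i\xi(X(t_1+i\vs)-X(t_1))}d\vs .
\]
The function $A$ is entire. Since $|X(t_1+i\vs)-X(t_1)|\le C\vs$, we have $A(\xi)=O(|\xi|^{-2s})$ in $|\arg\xi|\le\pi/6$, and $\xi^{2s}A(\xi)\to a(t_1)$ as $\xi\to+\infty$. Rotating the path by $\pm\pi/6$ continues \eqref{polar} to the complement of the cone
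\[
\Im(r-X(t_1))\ge\tfrac12|\Re(r-X(t_1))| .
\]
This cone meets $\triangle$ only if its vertex lies in $\triangle$. By symmetry, terms with $\Im X<0$ contribute functions that are holomorphic near the closed upper half-plane.

Suppose that $\triangle$ contains poles of $g(\cdot,t_1)$, and let $X_j(t_1)$ be one with least imaginary part. The closed vertical segment joining it to the real axis meets the cone of no other pole. Therefore, as $\nu\downarrow0$, formula \eqref{polar} gives
\[
\p_r^2w(X_j(t_1)-i\nu,t_1)\sim c\,\nu^{2s-m_j-2},\qquad c\ne0 .
\]
The exponent is not an integer, whereas $w(\cdot,t_1)$ is meromorphic. This is a contradiction. So $\triangle$ contains no pole of $g(\cdot,t_1)$, and then every piece of \eqref{wloc} is holomorphic near $\triangle$.

Since $r_0$ is arbitrary and $w$ is odd, $u(\cdot,t_1)$ is holomorphic in $|\Im r|<\kappa/8$ for every regular $t_1$ in the layer. Any component of the polar set of $u$ in the stated region must thus have the form $\{t=\mathrm{const}\}$. This is impossible because $u$ is locally bounded for real $r$.
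\end{proof}

\subsection{A growth estimate}

\begin{lemma}\label{L:growth}
Let $|\Im r|<\kappa/16$, $\sigma=-\Im t\ge\kappa/2$, $0<\ve\le\frac12$ and $(1+\ve)\sigma<\delta$. Then
\[
\log|u(r,t)|\le C\sa r\da^2\,\sigma\log(1/\ve).
\]
\end{lemma}

\begin{proof}
We first show that no sequence of translates $u(\cdot,t_n+\cdot)$, $t_n\in\R$, tends to zero locally uniformly on $\R^4$. Since $u\not\equiv0$, we may assume after time reversal that $t_n\to\infty$. Apply Theorem~\ref{T:comp}, where now $U_+=0$. The limit $V$ is nonradiative with zero trace, so $V=0$ and $\|\nabla U(t_n)\|\to0$. Thus $E(U)=0$, and \eqref{tr2} gives $\|\nabla U(t_n)\|^2\le C\|\nabla U(t_n)\|^{4-4\beta}$. This forces $U=0$, which we have excluded.

The function $u^*$ is bounded and holomorphic for $|\Im r|<\kappa$, $\Im t<\kappa$. By Montel's theorem and the previous paragraph, there is $c>0$ with the following property: for each $t_0\in\R$ one can find $r_1\in[0,1]$ and $t_1\in D(t_0-i,\frac12)$ with $|u^*(r_1,t_1)|\ge c$.

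Let $\psi=\log(M/|u^*|)$, where $M$ bounds $|u^*|$ on $\Omega\times\C_-$. It is nonnegative and superharmonic in each variable, and $\log|u|\le C+2\psi$ by \eqref{mero}. We may assume $\Re r\ge0$. By Lemma~\ref{L:poles}, $\log|u(r,t)|$ is at most its mean over $D(r,\kappa/16)\times D(t,\ve\sigma)$. The first disc lies in $D(\Re r,\kappa/8)$. Take $t_0=\Re t$ and apply Lemma~\ref{L:harnack} in each variable. It bounds the mean of $\psi$ by $C\sa r\da^2\sigma\log(1/\ve)\,\psi(r_1,t_1)$, and $\psi(r_1,t_1)\le\log(M/c)$.
\end{proof}

\subsection{Continuation to the whole plane}

\begin{proposition}\label{P:entire}
One has $\delta=\infty$.
\end{proposition}

\begin{proof}
Suppose that $\delta<\infty$. For $\Im t=-\sigma$ put $\eta=\delta-\sigma$, and similarly $\eta_j=\delta-\sigma_j$. Lemma~\ref{L:growth} with $\ve=\eta/(2\delta)$, together with Lemma~\ref{L:tube}, gives
\begin{equation}\label{gauss}
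\log|u(r,t)|\le C\sa r\da^2\log(2\delta/\eta),\qquad|\Im r|<\kappa/16,\quad0\le\sigma<\delta .
\end{equation}

\smallskip
\noindent\underline{Step 1}: \emph{There is $R_1$ such that $|u|\le1$ for $|x|\ge R_1$ and $0\le\sigma<\delta$.}
For $r\ge0$ let $h(r,\sigma)=\sup_{\Im t=-\sigma}|u(r,t)|$. By the three lines theorem, $\log h$ is convex in $\sigma$. Let $M\ge1$ be a bound for $h(\cdot,0)$, and define
\[
R(\sigma)=R_0\exp\big(\Lambda(\delta^{1/4}-\eta^{1/4})\big),\qquad \mu(\sigma)=\sup_{r\ge R(\sigma)}h(r,\sigma).
\]
We shall choose first $\Lambda$ and then $R_0\ge1$ large. By \eqref{split} and Cauchy's estimates, $u$ is uniformly continuous on $\R^3\times\{\Im t\ge-\sigma\}$ for each $\sigma<\delta$. Hence $\mu$ is continuous, and $\mu(0)\le C/R_0$. Since $R(\sigma)$ is bounded, it suffices to show that $\mu\le1$ on $[0,\sigma_1]$ implies $\mu(\sigma_1)\le\frac12$.

Assume that $\mu\le1$ on $[0,\sigma_1]$, and let $r_1\ge R(\sigma_1)$. We claim that
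\begin{equation}\label{claim}
h(r,\sigma)\le M\exp\frac{(r_1-r)^2}{16(\sigma_1-\sigma)},\qquad r\ge0,\quad0\le\sigma<\sigma_1 .
\end{equation}
This is clear if $r\ge R(\sigma)$. Otherwise define $\sigma_0\in[0,\sigma]$ by $R(\sigma_0)=\max\{r,R_0\}$, so that $h(r,\sigma_0)\le M$. We use convexity between $\sigma_0$ and $\sigma+\eta/2$, and bound the logarithm in \eqref{gauss} by $C\eta^{-1/2}$. This gives
\[
\log\frac{h(r,\sigma)}M\le C\,R(\sigma_0)^2\,\eta^{-\frac12}\Big(1-\frac\eta{\eta_0}\Big).
\]
On the other hand, $r_1-r\ge\Lambda R(\sigma_0)(\eta_0^{1/4}-\eta_1^{1/4})$, and
\[
(\eta_0^{\frac14}-\eta_1^{\frac14})^2\ge4(\eta_0^{\frac14}-\eta^{\frac14})(\eta^{\frac14}-\eta_1^{\frac14})\ge\frac14\,\eta^{-\frac12}\Big(1-\frac\eta{\eta_0}\Big)(\sigma_1-\sigma).
\]
Thus \eqref{claim} holds for a large $\Lambda$ that does not depend on $R_0$.

Now let $|x|=r_1$ and $\Im t=-\sigma_1$. In \eqref{heat}, use \eqref{flayer} and \eqref{claim} for $\vs\le\sigma_1$, and \eqref{decay} for $\vs>\sigma_1$. We obtain
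\[
|u(x,t)|\le C\int_0^\delta\vs^{s-\frac52}\int_{\R^3}e^{-\frac{|x-x'|^2}{8\vs}}\frac{dx'}{\sa x'\da}\,d\vs+C(-\Delta)^{-s}\sa x\da^{-3}\le\frac C{R_0}.
\]
The constant does not depend on $R_0$ or $\sigma_1$, and we choose $R_0\ge2C$.

\smallskip
\noindent\underline{Step 2}: \emph{For every $k$, $\p_t^ku$ is bounded for $|x|\ge R_1+1$ and $0\le\sigma<\delta$.}
Consider the statement
\begin{equation}\label{boot}
|\p_t^ku|\le C_k(1+\eta^{\alpha-k})\qquad\text{for all }k\ge0\text{ and }|x|\ge R'.
\end{equation}
By Step 1 and Cauchy's estimates it holds with $\alpha=0$ and $R'=R_1$. We show that it implies the same statement with $\alpha+\frac12$ and any $R''>R'$.

All $t$-derivatives of $u^*$ are bounded near $\Im t=-\delta$, so by Leibniz's rule $f$ also satisfies \eqref{boot}. Differentiate \eqref{heat} $k$ times, and let $|x|\ge R''$. The part $\vs>2\delta$ is bounded, by \eqref{decay}. For $\vs\le2\delta$ and $|x'|<R'$, \eqref{gauss} bounds $\p_t^kf(x',t+i\vs)$ by a power of $1/\vs$. The heat kernel contributes a factor $e^{-c/\vs}$, so this part is bounded too. Since $s>\frac12$, the remaining part is at most
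\[
C\int_0^{2\delta}\vs^{s-1}\big(1+(\eta+\vs)^{\alpha-k}\big)d\vs\le C\big(1+\eta^{\alpha+\frac12-k}\big).
\]
Finitely many small increments of $R'$ give \eqref{boot} with $R'=R_1+1$ and any prescribed $\alpha$.

\smallskip
\noindent\underline{Step 3}: \emph{The function $u$ is bounded on $\R^3\times\{\Im t>-\delta\}$.}
By \eqref{gauss}, there is $m$ such that $|\p_t^ku|\le C_k\eta^{-m-k}$ for all $k$ in the rectangle $|\Re r|<R_1+3$, $|\Im r|<\kappa/16$. By Step 2, $|\p_t^ku|\le C_k$ on the segment $[R_1+1,R_1+2]$. The two constants theorem gives $\vartheta\in(0,1)$, independent of $k$, such that
\[
|\p_t^ku(r,t)|\le C_k\,\eta^{-(1-\vartheta)(m+k)},\qquad0\le r\le R_1+1 .
\]
Choose $k$ with $(1-\vartheta)(m+k)\le k-1$. Taylor's formula of order $k$ along the vertical segment from the real axis bounds $|u(r,t)|$ by
\[
C+C\int_\eta^\delta(\eta'-\eta)^{k-1}(\eta')^{1-k}d\eta'\le C .
\]

\smallskip
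\noindent\underline{Step 4}: \emph{Conclusion.}
By Step 3, the function $b_\ve$ in \eqref{split} is bounded and holomorphic for $\Im t>-\delta-\ve$. For $\delta/2<\sigma<\delta$, the restriction of $u$ to $\Im t=-\sigma$ is a fixed point of $h\mapsto b_\ve+\K_\ve(u^*h^2)$. Here $u^*$ is a given bounded holomorphic function in $\C_-$. The contraction argument of Lemma~\ref{L:tube} extends $u$ boundedly to a strip around this line, of width independent of $\sigma$. Letting $\sigma\uparrow\delta$ contradicts the definition of $\delta$.
\end{proof}

\subsection{Reduction to one frequency}
We use Titchmarsh's theorem in the following form \cite[Theorem~4.3.3]{Ho}: for compactly supported distributions on $\R$, the convex hull of the support of a convolution is the sum of the convex hulls of the supports.

\begin{theorem}[Rigidity]\label{T:rigid}
Let $U\ne0$ be a nonradiative solution. Then $U(t)=e^{i\omega t}\bQ$ for some $\omega>0$ and $Q\in\mathcal Q_\omega$. Moreover,
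\begin{equation}\label{poho}
E(\bQ)=\frac{1-2\beta}4\,\|Q\|_4^4>0 .
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{P:entire} and Lemma~\ref{L:growth} with $\ve=\frac12$, the function $u(r,\cdot)$ is entire, and $|u(r,t)|\le Ce^{C|\Im t|}$ for $0\le r\le1$. By the Paley--Wiener theorem, its spectrum lies in a fixed compact set for these $r$.

Since $u$ is analytic in $r$, an open interval that misses the spectrum of $u(r,\cdot)$ for uncountably many $r$ misses it for all $r$. Considering intervals with rational endpoints, we find a compact set $K\subset[0,\infty)$ that contains the spectrum of $u(r,\cdot)$ for all $r$, and equals it for all but countably many $r$. Let $[\omega_-,\omega_+]$ be its convex hull. By Titchmarsh's theorem, $2\omega_+-\omega_-$ belongs to the spectrum of $f(r,\cdot)$ for these $r$.

If $\widehat\psi\in C_0^\infty((\omega_+,\infty))$, then $\K(\psi*_tf)=\psi*_tu=0$. The symbol $(\tau+|\xi|^2)^{-s}$ is smooth and nonzero for $\tau>0$, so $\psi*_tf=0$. Hence $2\omega_+-\omega_-\le\omega_+$, and $K$ is a single point $\omega$. As $u$ is bounded, $u=e^{i\omega t}Q(x)$.

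For any $t_0$, the difference $U(t+t_0)-e^{i\omega t_0}U(t)$ is a free wave satisfying \eqref{nonrad}, so it vanishes. Thus $U(t)=e^{i\omega t}\bQ$, where $\bQ=U(0)$ solves $(H+\omega)\bQ=\gamma^*(|Q|^2Q)$. The function $\bQ_\lambda=\lambda^s\bQ(\lambda x,\lambda z)$ solves the same equation with $\lambda^2\omega$. Pairing each equation with the other solution and subtracting, we find
\[
(\lambda^2-1)\,\omega\Re\sa\bQ_\lambda,\bQ\da=\Re\int_{\R^3}(|Q_\lambda|^2-|Q|^2)Q_\lambda\overline Q\,dx .
\]
By Lemmas~\ref{L:tube} and~\ref{L:wide}, $|Q|+|r\p_rQ|\le C\sa r\da^{-1}$. We may therefore divide by $\lambda-1$ and let $\lambda\to1$, which gives $\omega\|\bQ\|^2=\beta\|Q\|_4^4$. In particular $\omega>0$. Since also $\|\nabla\bQ\|^2+\omega\|\bQ\|^2=\|Q\|_4^4$, we obtain \eqref{poho}. Finally, \eqref{kernel} gives $\gamma(H+\omega)^{-1}\gamma^*=(\omega-\Delta)^{-s}$, so $Q$ solves \eqref{Q}.
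\end{proof}

\section{Soliton resolution}\label{S:res}

We now combine compactness with rigidity. By Proposition~\ref{P:lwp}, the hypothesis of Theorem A means that $U$ is a bounded solution on $[0,\infty)$.

\begin{theorem}\label{T:res}
Let $U$ be a bounded solution on $[0,\infty)$, let $U_+$ be as in Theorem~\ref{T:comp}, and put $E_\infty=E(U)-\frac12\|\nabla U_+\|^2$. Then $E_\infty\ge0$. Alternative $(i)$ of Theorem A holds if $E_\infty=0$, and alternative $(ii)$ holds if $E_\infty>0$.
\end{theorem}

\begin{proof}
The curve $W(t)=U(t)-\Sg(t)U_+$ is continuous and bounded in $\E$. By Theorem~\ref{T:comp} it is precompact for the norm $\|\nabla\cdot\|$. Its set $\mathcal A$ of limit points as $t\to\infty$ is therefore nonempty, compact and connected for this norm, and it attracts $W(t)$. By \eqref{tr1} and the last assertion of Lemma~\ref{L:trace}, the set $\gamma\mathcal A$ is compact and connected in $H^s$, and $\operatorname{dist}_{H^s}(u(t),\gamma\mathcal A)\to0$.

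Since $\Sg(-t)W(t)\wk0$, we have $\|\nabla U(t)\|^2=\|\nabla W(t)\|^2+\|\nabla U_+\|^2+o(1)$. Hence $E=E_\infty$ on $\mathcal A$. By Theorems~\ref{T:comp} and~\ref{T:rigid}, each element of $\mathcal A$ is either zero or the profile of a standing wave, which has positive energy by \eqref{poho}. In particular $E_\infty\ge0$.

Suppose that $E_\infty=0$. Then $\mathcal A=\{0\}$, and it remains to prove that $W(t)\to0$ in $L^2_a$. Let $q=2/(1-\beta)\in(2,4)$. The estimates of \cite[Section~9.3]{GS3} state that $\Phi\mapsto\gamma\Sg(\cdot)\Phi$ is bounded from $L^2_a$ to $L^q_tL^4_x$, and that the integral operator in \eqref{volt} is bounded from $L^{q'}_tL^{4/3}_x$ to $L^q_tL^4_x$. Thus the norm $n(T)$ of $u$ in $L^q((T_0,T);L^4)$ satisfies
\[
n(T)\le C+C\,n(T)^{q-1}\sup_{t\ge T_0}\|u(t)\|_4^{4-q}.
\]
For large $T_0$, a continuity argument gives $n(\infty)<\infty$. Then $f\in L^{q'}_tL^{4/3}_x$, and by duality $\Sg(-t)U(t)$ converges in $L^2_a$. This proves $(i)$.

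Suppose that $E_\infty>0$. Then each $\bQ\in\mathcal A$ has a frequency $\omega(\bQ)>0$. Pairing $(H+\omega)\bQ=\gamma^*(|Q|^2Q)$ with a fixed test function shows that $\omega$ is continuous on $\mathcal A$. The rescaled traces $Q^\sharp=\omega^{-s/2}Q(\cdot/\sqrt\omega)$ therefore form a connected set of critical points of
\[
\mathscr J(h)=\tfrac12\|(1-\Delta)^{s/2}h\|_2^2-\tfrac14\|h\|_4^4
\]
in the real Hilbert space of radial $H^s$ functions.

The functional $\mathscr J$ is a polynomial, and its Hessian is a compact perturbation of the identity. Near a critical point, the Lyapunov--Schmidt reduction identifies its critical points and values with those of a real analytic function of finitely many variables. By the {\L}ojasiewicz inequality, such a function is locally constant on its critical set; compare \cite{LS}. Hence
\[
\mathscr J(Q^\sharp)=\tfrac14\|Q^\sharp\|_4^4=\tfrac14\,\omega^{-2\beta}\|Q\|_4^4=\frac{\omega^{-2\beta}E_\infty}{1-2\beta}
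\]
is constant on $\mathcal A$. So $\omega$ is constant, and $\gamma\mathcal A\subset\mathcal Q_\omega$. Taking for $\bQ(t)$ a point of $\mathcal A$ closest to $W(t)$ proves $(ii)$.
\end{proof}

\section{Appendix}\label{S:app}

We prove the mean value inequalities used in Lemma~\ref{L:growth}. The mean of $\psi$ over a disc $D$ is denoted by $\psi_D$.

\begin{lemma}\label{L:harnack}
Let $\psi\ge0$ be superharmonic, or identically $+\infty$.
\begin{itemize}
\item[(i)] If $\psi$ is defined in the domain $\Omega$ of \eqref{Omega}, $r\ge0$ and $r_1\in[0,1]$, then $\psi_{D(r,\kappa/8)}\le C\sa r\da^2\psi(r_1)$.
\item[(ii)] If $\psi$ is defined in $\C_-$, $\sigma\ge\kappa/2$, $0<\ve\le\frac12$ and $t_1\in D(-i,\frac12)$, then $\psi_{D(-i\sigma,\ve\sigma)}\le C\sigma\log(1/\ve)\,\psi(t_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G$ be the Green function of the domain, $D$ the disc and $z_1$ the base point. Let $G_D(z)$ be the mean of $G(\cdot,z)$ over $D$, and put
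\[
A=\frac{\sup_DG_D}{\inf_DG(z_1,\cdot)} .
\]
By the maximum principle, $G_D\le A\,G(z_1,\cdot)$ in the whole domain. Integrating against a positive measure gives $\psi_D\le A\psi(z_1)$ for every Green potential $\psi$. The general case follows, since a nonnegative superharmonic function is an increasing limit of potentials.

In case (i), comparison with the slit plane $\C\setminus i[\kappa,\infty)\supset\Omega$ bounds the numerator of $A$ by $C\log(2+r)$. Comparison with the sector $R+\Sigma\subset\Omega$, of opening $2\pi/3$, and Harnack's inequality bound the denominator below by $c\sa r\da^{-3/2}$. In case (ii), $G(t,t')=\log|(t-\bar t')/(t-t')|$. The numerator is at most $C\log(1/\ve)$ and the denominator is at least $c/\sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} J. Aguilar and J. M. Combes, \emph{A class of analytic perturbations for one-body Schr\"odinger Hamiltonians}, Comm. Math. Phys. \textbf{22} (1971), 269--279.

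\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CH} X. Chen and J. Huang, \emph{Well-posedness for the cubic nonlinear Schr\"odinger equation with nonlinearity supported on a hypersurface}, arXiv:2610.32180.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. \textbf{167} (2008), 767--865.

\bibitem{Co} A. Comech, \emph{Solutions with compact time spectrum to nonlinear Klein--Gordon and Schr\"odinger equations and the Titchmarsh theorem for partial convolution}, Arnold Math. J. \textbf{5} (2019); arXiv:1810.09047.

\bibitem{DKM} T. Duyckaerts, C. Kenig and F. Merle, \emph{Classification of radial solutions of the focusing, energy-critical wave equation}, Camb. J. Math. \textbf{1} (2013), 75--144.

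\bibitem{GS1} N. Garofalo and G. Staffilani, \emph{Strichartz estimates for a Schr\"odinger equation on the half-line with a Neumann boundary condition}, arXiv:2507.19998.

\bibitem{GS2} N. Garofalo and G. Staffilani, \emph{Strichartz estimates for Schr\"odinger equations with nonlinear boundary interactions}, arXiv:2605.23229.

\bibitem{GS3} N. Garofalo and G. Staffilani, \emph{Fully fractional Schr\"odinger equations with memory: well-posedness via extension}, arXiv:2609.01826.

\bibitem{HKV} B. Harrop-Griffiths, R. Killip and M. Vi\c san, \emph{Scattering for the nonlinear Schr\"odinger equation with concentrated nonlinearity}, arXiv:2507.14571.

\bibitem{HJW} A. Hassell, Q. Jia and X. Wu, \emph{Scattering in spacetime cones for the nonlinear Schr\"odinger equation}, arXiv:2610.29265.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

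\bibitem{Ji} Q. Jia, \emph{Scattering for the focusing $H^{1/2}$-critical nonlinear Schr\"odinger equation with large data}, arXiv:2608.20072.

\bibitem{KKO} K. Kim, S. Kwon and S.-J. Oh, \emph{Soliton resolution for equivariant self-dual Chern--Simons--Schr\"odinger equation in weighted Sobolev class}, arXiv:2202.07314.

\bibitem{KK} T. Kim and S. Kwon, \emph{Soliton resolution for Calogero--Moser derivative nonlinear Schr\"odinger equation}, arXiv:2408.12843.

\bibitem{Ko} A. I. Komech, \emph{Attractors of nonlinear Hamiltonian PDEs}, arXiv:1409.2009.

\bibitem{KoKo} A. I. Komech and A. A. Komech, \emph{Global attractor for a nonlinear oscillator coupled to the Klein--Gordon field}, Arch. Ration. Mech. Anal. \textbf{185} (2007), 105--142.

\bibitem{Pe} P. Perry, \emph{Mellin transforms and scattering theory. I. Short range potentials}, Duke Math. J. \textbf{47} (1980), 187--193.

\bibitem{Si} B. Simon, \emph{The definition of molecular resonance curves by the method of exterior complex scaling}, Phys. Lett. A \textbf{71} (1979), 211--214.

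\bibitem{LS} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. \textbf{118} (1983), 525--571.

\bibitem{SW} A. Soffer and X. Wu, preprint, arXiv:2304.04245.

\bibitem{T1} T. Tao, \emph{On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation}, Dyn. Partial Differ. Equ. \textbf{1} (2004), 1--48.

\bibitem{T2} T. Tao, \emph{A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations}, Dyn. Partial Differ. Equ. \textbf{4} (2007), 1--53.

\end{thebibliography}

\end{document}
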